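# A short proof of the compatibility criterion for affine SL₂-varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andrist, Draisma, Freudenburg, Huang and Kutzschebauch characterized when the derivations of an $\mathrm{SL}_2$-action on a normal affine variety form a compatible pair or triple. We prove their criterion by division with remainder. The proof does not need normality, and it exhibits the ideal whose existence is the main point of the criterion.

## 1. Introduction

Let $k$ be a field of characteristic zero and $B$ a finitely generated commutative $k$-algebra. A *fundamental pair* on $B$ is a pair $(D,U)$ of locally nilpotent $k$-derivations such that $E=[D,U]$ satisfies
$$[E,D]=2D,\qquad [E,U]=-2U .$$
We do not assume that $E$ is semisimple. An element $b$ has *weight* $d$ if $Eb=db$. Put
$$A=\ker D,\qquad \Omega=\ker U,\qquad A_d=\{a\in A: Ea=da\},\qquad A_{\ge n}=\bigoplus_{d\ge n}A_d .$$

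Following [1, Definition 1.3], a tuple $(\theta_1,\dots,\theta_m)$ of derivations is *compatible* if it satisfies two conditions.

- **(C1)** The subalgebra $k[\ker\theta_1,\dots,\ker\theta_m]$ contains a nonzero ideal of $B$.
- **(C2)** There is a tree with vertices $\theta_1,\dots,\theta_m$, directed towards the root $\theta_1$, in which every edge $\theta\to\theta'$ has a *label*, that is, an element $h\in B$ with $\theta h\neq0$ and $\theta^2h=\theta'h=0$.

**Theorem 1.** *Let $B$ be an affine $k$-domain with a nontrivial fundamental pair $(D,U)$.*

*(a) The triple $(E,D,U)$ is compatible if and only if $A_2\ne0$.*

*(b) The pair $(D,U)$ is compatible if and only if $A_1\neq0$.*

### Previous work

Kaliman and Kutzschebauch [8] introduced compatible pairs as a tool for proving the algebraic density property. Compatible tuples were introduced in [2]. Using Luna's slice theorem, Donzelli, Dvorsky and Kaliman [4] proved (C1) for $(D,U)$ on smooth complex affine varieties with a nondegenerate $\mathrm{SL}_2$-action without fixed points.

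For normal $B$, Theorem 1 is due to Andrist, Draisma, Freudenburg, Huang and Kutzschebauch [1, Theorem 1.4]. They deduce from it a criterion for the algebraic density property, which they apply to Calogero–Moser spaces.

Theirs is the only earlier proof known to us. Its difficult part is (C1). Starting from the $\mathfrak{sl}_2$-module structure of $B$ and the finite generation of $A$, it proceeds as follows.

1. It presents $B$ as an equivariant quotient of a polynomial ring (Lemma 4.1).
2. It shows that this polynomial ring is integral over the subalgebra generated by the two kernels, using quadratic covariants and a term order (Propositions 3.1 and 3.2).
3. It descends integrality to $B$ (Lemma 4.2).
4. It compares fraction fields. This is done with Hermite reciprocity and covariants of binary cubics, quartics and quintics, although the local slices of Lemma 2.8 suffice for the criterion.
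5. It obtains the ideal from the nonvanishing of the conductor of a normalization (Corollary 4.4).

### What is new

We replace these five steps by the following explicit inclusion. Its proof consists of two applications of the Leibniz rule.

**Theorem 2.** *Let $N\ge1$ be such that the ideal $A_{\ge1}$ of $A$ is generated by homogeneous elements of weight at most $N$. Then for every $g\in B$ with $D^2g=0$,*
$$(Dg)^{N-1}B\subseteq k[A,\Omega,g].$$

Such an $N$ always exists (Lemma 4), and the exponent $N-1$ is best possible (Section 5). Both parts of Theorem 1 follow by taking $g$ in $\ker E$ or in $\ker U$.

The new idea is to divide by elements of $\ker U$, with degrees measured by $D$. The remainders then have bounded degree, so a single power of $Dg$ moves all of them into $A[g]$.

Section 2 proves the two classical facts from which [1] also starts. We quote only Hilbert's basis theorem, the Poincaré–Birkhoff–Witt theorem, and the description of finite-dimensional $\mathfrak{sl}_2$-modules.

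## 2. Two classical facts

A *string of highest weight $d\ge 0$* is an $\mathfrak{sl}_2$-module with a basis $v_0,\dots,v_d$ such that
$$Ev_j=(d-2j)v_j,\qquad Uv_j=v_{j+1},\qquad Dv_j=j(d-j+1)v_{j-1},\tag{1}$$
where $v_{-1}=v_{d+1}=0$. Strings are simple modules, and every finite-dimensional $\mathfrak{sl}_2(k)$-module is a direct sum of strings [3, Ch. I, §6 and Ch. VIII, §1].

**Lemma 3.** *$B$ is a direct sum of strings.*

*Proof.* The argument is standard for integrable modules; compare [7, Ch. 3]. The operator
$$V=e^{D}Ue^{-D}=e^{\operatorname{ad}D}(U)=U+E-D$$
is conjugate to $U$, so it is locally nilpotent. The operators $D,U,V$ have the same span as $D,U,E$. By Poincaré–Birkhoff–Witt, the submodule generated by $b\in B$ is spanned by the elements $D^iU^jV^lb$, and only finitely many of these are nonzero. Thus $B$ is a sum of finite-dimensional modules, hence a sum of strings. Since strings are simple, $B$ is a direct sum of strings. ∎

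The following statements can be read off from (1), one string at a time.

- **(S1)** $A=\bigoplus_{d\geq 0}A_d$, and $A\cap D^nB=A_{\ge n}$ for all $n\ge0$.
- **(S2)** If $0\ne a\in A_d$, then $U^{d+1}a=0$, and the elements $v_j=U^ja$ for $0\le j\le d$ are a basis of a string as in (1). In particular $U^da\in\Omega$ and $D^dU^da=(d!)^2a$.
- **(S3)** $B=(A\cap\Omega)\oplus(DB+UB)$. The first summand is the sum of the strings with $d=0$, and the second is the sum of the others.

Since $E$ is a derivation, (S1) makes $A$ a graded ring.

The next lemma is a form of Hadžiev's finiteness theorem [6]. Its proof is Hilbert's averaging argument, combined with Roberts' correspondence between semi-invariants and covariants.

**Lemma 4.** *The ideal $A_{\ge1}$ of $A$ is generated by finitely many homogeneous elements.*

*Proof.* Extend $(D,U)$ to a fundamental pair on $P=B[s,t]$ by
$$Ds=0,\qquad Dt=s,\qquad Us=t,\qquad Ut=0 .$$
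Let $C\subseteq P$ be the common kernel of $D$ and $U$. By (S3) applied to $P$, we have $P=C\oplus(DP+UP)$. Both summands are $C$-modules, so the projection $\rho\colon P\to C$ is $C$-linear.

For $a\in A_d$ put
$$\hat a=\sum_{j=0}^d\frac{(-1)^j}{j!}\,(U^ja)\,s^jt^{d-j}.$$
By (S2), the terms of $D\hat a$ cancel in pairs, as do those of $U\hat a$. Hence $\hat a\in C$.

Since $P$ is Noetherian, the ideal generated by all $\hat a$ with $a$ homogeneous of positive weight is generated by finitely many of them, say $\hat a_1,\dots,\hat a_r$. For any such $a$, write $\hat a=\sum_i\hat a_ip_i$ with $p_i\in P$. Applying $\rho$ gives
$$\hat a=\sum_i\hat a_i\,\rho(p_i).$$
The substitution $(s,t)\mapsto(0,1)$ sends $\hat a$ to $a$. It commutes with $D$, so it sends $C$ into $A$. Therefore $a\in\sum_i a_iA$. ∎

## 3. Proof of Theorem 2

Put $F_n=\ker D^{n+1}$, so that $F_0=A$ and $B=\bigcup_nF_n$. We think of $b\in F_n$ as a polynomial of degree at most $n$ with leading coefficient $D^nb\in A$. The Leibniz rule gives
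$$D^{i+j}(uv)=\binom{i+j}{i}\,(D^iu)(D^jv)\qquad(u\in F_i,\ v\in F_j).\tag{2}$$
We write $\Omega F_n$ for the $\Omega$-submodule of $B$ generated by $F_n$.

**Step 1: $B=\Omega F_{N-1}$.**

Choose generators $a_i\in A_{d_i}$ of the ideal $A_{\ge1}$, with $1\le d_i\le N$. By (S2), $a_i=D^{d_i}\omega_i$ for some $\omega_i\in\Omega\cap F_{d_i}$.

Let $b\in F_n$ with $n\ge N$. By (S1), $D^nb\in A_{\ge n}$. Expressing each homogeneous component through the $a_i$, we get
$$D^nb=\sum_ia_ic_i,\qquad c_i\in A_{\ge n-d_i}.$$
Since $n-d_i\ge0$, (S1) also gives $c_i=D^{n-d_i}b_i$ for some $b_i\in F_{n-d_i}\subseteq F_{n-1}$. By (2), the remainder
$$b-\sum_i\binom{n}{d_i}^{-1}\omega_ib_i$$
is killed by $D^n$, so it lies in $F_{n-1}$. Thus $F_n\subseteq\Omega F_{n-1}$ for all $n\ge N$, and the claim follows by induction.

**Step 2: $f^nF_n\subseteq A[g]$ for all $n\geq 0$, where $f=Dg$.**

The case $n=0$ is clear. Let $n\ge1$ and $b\in F_n$. Since $g\in F_1$, $Db\in F_{n-1}$ and $Df=0$, formula (2) gives
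$$D^n(g\,Db)=nfD^nb=D^n(nfb).$$
So $nfb-g\,Db\in F_{n-1}$. Thus $fF_n\subseteq F_{n-1}+gF_{n-1}$, and the claim follows by induction.

The two steps together give
$$f^{N-1}B=\Omega\, f^{N-1}F_{N-1}\subseteq k[A,\Omega,g].\qquad ∎$$

Step 2 is a quantitative form of the familiar local slice theorem. Comparing leading coefficients is also familiar: it underlies Popov's contraction [9], and Freudenburg [5, Theorem 3.4] proves (S1) and uses it to find $A$-module generators of $F_n$. We have not found the identity of Step 1 in the literature.

## 4. Proof of Theorem 1

**Sufficiency.** Let $0\ne f\in A_d$ with $d\in\{1,2\}$, and put $g=Uf/d$. By (S2), $Dg=f$, so $D^2g=0$. By Lemma 4 and Theorem 2, the algebra $k[A,\Omega,g]$ contains the ideal $f^{N-1}B$. This ideal is nonzero because $B$ is a domain.

If $d=2$, then $g\in\ker E$, so $(E,D,U)$ satisfies (C1). By (S2), $g$ labels both edges of the tree $D\to E\leftarrow U$, which gives (C2).

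If $d=1$, then $g\in\Omega$, so $(D,U)$ satisfies (C1). By (S2), $f$ labels the edge $U\to D$, which gives (C2).

**Necessity.** Fix a decomposition of $B$ into strings. The operators $D,U,E$ preserve it. So if $h$ labels an edge $\theta\to\theta'$, then so does any component of $h$ not killed by $\theta$. We may therefore assume that a given label $h$ lies in a single string $\langle v_0,\dots,v_d\rangle$.

Suppose that $(E,D,U)$ is compatible. The tree has an edge $\theta\to E$ with $\theta\in\{D,U\}$; let $h$ be its label. Since $Eh=0$, we have $d=2m$ for some $m$, and $h$ is a multiple of $v_m$. For either choice of $\theta$, (1) gives $\theta^mv_m\neq0=\theta^{m+1}v_m$. Hence $m=1$ and $0\ne v_0\in A_2$.

Suppose that $(D,U)$ is compatible. The tree is $U\to D$; let $h$ be its label. Since $Dh=0$, $h$ is a multiple of $v_0$. Then $Uh\ne0=U^2h$ forces $d=1$, so $0\neq v_0\in A_1$. ∎

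## 5. Remarks

These remarks are not needed for the proofs above.

**The exponent is sharp.** For $N\ge2$, take
$$B=k[s,\,t,\,zs^N,\,zs^{N-1}t,\dots,zt^N]\subseteq k[s,t,z],\qquad D=s\partial_t,\quad U=t\partial_s,\quad g=t.$$
Then $A=k[s,zs^N]$ has generators of weights $1$ and $N$, and $k[A,\Omega,g]=k[s,t,zs^N,zt^N]$. Every monomial of this subalgebra that is linear in $z$ is divisible by $s^N$ or by $t^N$. So the subalgebra does not contain
$$(Dg)^{N-2}\cdot zst^{N-1}=zs^{N-1}t^{N-1}.$$

**Integrality is a by-product.** By (S1), $D^n$ induces an isomorphism of $A$-modules $F_n/F_{n-1}\cong A_{\ge n}$ for $n\ge1$. These ideals are finitely generated, by Lemma 4 and induction from $A_{\ge n}=\sum_ia_iA_{\ge n-d_i}$. So $F_{N-1}$ is a finite $A$-module. By Step 1, $B$ is a finite module over $k[A,\Omega]$. This recovers [1, Theorem 4.3(a)].

**Condition (C1) is not automatic.** Theorem 4.3(b) and Corollary 4.4(a) of [1] assert, with no hypothesis on $A_2$, that $k[A,\Omega,\ker E]$ has the same fraction field as $B$, and that it contains a nonzero ideal when $B$ is normal. Some hypothesis is needed. For the normal domain $B=k[s^3,s^2t,st^2,t^3]$, with $D=s\partial_t$ and $U=t\partial_s$, the subalgebra is $k[s^3,t^3]$. Its fraction field does not contain $s^2t$, so both assertions fail. The criterion of [1] is unaffected, because their Lemma 2.8(b) gives equality of the fraction fields when $A_2\ne0$.

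## References

[1] R. B. Andrist, J. Draisma, G. Freudenburg, G. Huang and F. Kutzschebauch, *A criterion for the algebraic density property of smooth affine $\mathrm{SL}_2$-varieties*, arXiv:2502.13903 (2025, revised 2026).

[2] R. B. Andrist, G. Freudenburg, G. Huang, F. Kutzschebauch and J. Schott, *A criterion for the density property of Stein manifolds*, Michigan Math. J. (2025), doi:10.1307/mmj/20236469.

[3] N. Bourbaki, *Lie Groups and Lie Algebras*, Chapters 1–3 and 7–9, Springer.

[4] F. Donzelli, A. Dvorsky and S. Kaliman, *Algebraic density property of homogeneous spaces*, Transform. Groups **15** (2010), 551–576.

[5] G. Freudenburg, *Actions of $SL_2(k)$ on affine $k$-domains and fundamental pairs*, Transform. Groups **29** (2024), 959–1003.

[6] Dž. Hadžiev, *Some questions in the theory of vector invariants*, Mat. Sb. **72(114)** (1967), 420–435.

[7] V. G. Kac, *Infinite Dimensional Lie Algebras*, 3rd ed., Cambridge University Press, 1990.

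[8] S. Kaliman and F. Kutzschebauch, *Criteria for the density property of complex manifolds*, Invent. Math. **172** (2008), 71–87.

[9] V. L. Popov, *Contraction of the actions of reductive algebraic groups*, Mat. Sb. **130(172)** (1986), 310–334.
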